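\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title[Fully nonlinear equations with critical exponent]{Fully nonlinear equations with critical exponent in simply connected plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $F(D^2u)+u^p=0$ in the plane, where $F$ is uniformly elliptic, rotation invariant and homogeneous of degree $1$, the main example being Pucci's minimal operator. At the critical exponent of the disc we prove that no smooth, bounded, simply connected domain carries a positive solution. For larger exponents we exclude solutions with a single critical point.
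\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and let $p>1$. We fix $0<\lambda\le\Lambda$ and write $\cS$ for the space of symmetric $2\times2$ matrices. Our subject is the problem
\begin{equation}\label{problem}
\begin{split}
F(D^2u)+u^p&=0\quad\text{in }\Omega,\\
u&>0\quad\text{in }\Omega,\\
u&=0\quad\text{on }\partial\Omega.
\end{split}
\end{equation}
A solution is always a function in $C^2(\overline\Omega)$ whose second derivatives are locally H\"older continuous in $\Omega$. If $F$ is concave or convex, every viscosity solution has this regularity by the Evans--Krylov theory, see \cite{CC}.

The following operators are admitted.

\begin{Assumption}\label{MainAssumption}
The function $F:\cS\to\R$ has these properties:
\begin{itemize}
\item $F$ is uniformly elliptic: $\lambda\tr N\le F(X+N)-F(X)\le\Lambda\tr N$ for all $X,N\in\cS$ with $N\ge0$.
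\item $F$ is positively homogeneous: $F(tX)=tF(X)$ for $t\ge0$.
\item $F(X)$ depends only on the eigenvalues of $X$.
\item $F$ is smooth on $\{\det X\neq0\}$.
\end{itemize}
\end{Assumption}

The basic examples are Pucci's operators, given in terms of the eigenvalues $e_i$ of $X$ by
\begin{equation}
\cM^-(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad \cM^+(X)=-\cM^-(-X).
\end{equation}

\begin{Definition}
The \emph{critical exponent} $p_*$ of $F$ is the supremum of all $p>1$ for which \eqref{problem} has a solution in the unit disc.
\end{Definition}

We will see in Section \ref{SecRadial} that the problem in the disc is solvable precisely for $1<p<p_*$, and that $p_*$ is finite if and only if $F(\diag(1,-1))<0$. In particular $\cM^-$ has a finite critical exponent as soon as $\lambda<\Lambda$.

For the Laplacian in dimension $n\ge3$, the nonexistence of solutions at the critical exponent passes from the ball to all star-shaped domains by Pohozaev's identity. No such identity is available for \eqref{problem}, and the question arises whether the obstruction at $p_*$ is only an effect of radial symmetry. Our main theorem answers this question in the plane. Star-shapedness turns out to be unnecessary.

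\begin{Theorem}\label{MainTheorem}
Let $F$ satisfy Assumption \ref{MainAssumption} and let $p=p_*<\infty$. If $\Omega$ is simply connected, then \eqref{problem} has no solution.
\end{Theorem}

The topological hypothesis cannot be dropped, since annuli carry radial solutions for every $p>1$, see \cite{GLP}. For the other exponents our results are partial. We call $\Omega$ \emph{doubly symmetric} if it is symmetric about both coordinate axes and convex in both coordinate directions.

\begin{Theorem}\label{SecondTheorem}
Let $F$ satisfy Assumption \ref{MainAssumption}.
\begin{enumerate}[(i)]
\item If $p>p_*$, then every solution of \eqref{problem} has a critical point which is not a strict local maximum.
\item If $\Omega$ is doubly symmetric, then \eqref{problem} has no solution for $p\ge p_*$ and at most one solution for $p<p_*$.
\end{enumerate}
\end{Theorem}

Let us place these statements among the earlier work on critical exponents.

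For $-\Delta u=u^{(n+2)/(n-2)}$, $n\geq 3$, Pohozaev \cite{Poh} excluded solutions in star-shaped domains, and Bahri and Coron \cite{BC} found solutions in domains with nontrivial homology. Dancer \cite{DancerNote} and Ding \cite{Ding} constructed contractible domains with solutions, so the analogue of Theorem \ref{MainTheorem} is false for that equation. An indication that the plane behaves differently is given by Molle and Passaseo \cite{MP}, who proved nonexistence for supercritical equations of $p$-Laplace type in certain contractible plane domains which are not star-shaped.

For Pucci's operators, Cutr\`i and Leoni \cite{CL} determined the exponent up to which there are no positive supersolutions in the whole space. Quaas and Sirakov \cite{QS} solved the Dirichlet problem in general domains in this range. The larger radial critical exponent was discovered by Felmer and Quaas \cite{FQ}, and the concentration of radial solutions near it was described by Birindelli, Galise, Leoni and Pacella \cite{BGLP}. Combined with the symmetry theorem of Da Lio and Sirakov \cite{DS}, the radial theory rules out critical solutions in a ball. We are not aware of an earlier nonexistence result at the critical exponent in any other bounded domain, not even in an ellipse.

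Two known ideas enter the proof. The first is due to G\'alvez and Mira \cite{GM} and Mira \cite{Mira}. At each point one subtracts from $D^2u$ the Hessian of the model solution having the same value and gradient, and then one counts indices. Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} recently used it to prove uniqueness for $-\Delta u=u^p$ in convex plane domains, a result obtained for smooth domains also in \cite{CLPZZ}. The second idea is to compare $|Du|$ with the gradient of a model solution at the same level, as in Modica \cite{Modica} and, for radial models, in Agostiniani, Borghini and Mazzieri \cite{ABM}.

The argument runs as follows. For $p=p_*$, every pair $(u(x),Du(x))$ is attained by exactly one translate and dilate of the entire radial solution. The height of this model defines a function $P$ on $\Omega$, and $DP$ is a positive multiple of $E\,Du$, where $E$ is the difference of the two Hessians. Since $F$ is merely Lipschitz, we do not differentiate $E$. Instead we show that $P$ satisfies an equation in divergence form with measurable coefficients. It follows that the degree of $DP$ is at most the negative of the degree of $Du$. On the other hand, the behaviour at the boundary forces both degrees to equal the Euler characteristic $\chi(\Omega)$. Hence $\chi(\Omega)\le0$.

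Section \ref{SecNotation} fixes the notation and collects the linear theory. Radial solutions are analysed in Section \ref{SecRadial}. In Section \ref{SecComparison} we introduce $P$ and derive its equation, and Section \ref{SecCritical} contains the proof of Theorem \ref{MainTheorem}. The two parts of Theorem \ref{SecondTheorem} are proved in Sections \ref{SecSuper} and \ref{SecSym}.

\section{Notation and linear equations}\label{SecNotation}

This section records some elementary properties of $F$ and the facts on linear equations which we use later.

For $X\in\cS$ we write $|X|$ for the operator norm and $\cof X=(\tr X)I-X$, so that $X\cof X=(\det X)I$. If $V$ is a continuous vector field without zeros on the boundary of a bounded open set $G$, then $\deg(V,G)$ is its Brouwer degree with respect to $0$. Multiplying $F$ by a positive constant amounts to multiplying $u$ by a positive constant. We therefore assume $F(-I)=-1$.

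By ellipticity, a function $\gamma:\R\to\R$ and a number $\theta>0$ are defined by
\begin{equation}\label{DefGamma}
F\big(\diag(-\gamma(k),-k)\big)=-1,\qquad F\big(\diag(\theta,-1)\big)=0.
\end{equation}
We have $\theta>1$ if and only if $F(\diag(1,-1))<0$. For $\cM^-$ we get $\theta=\Lambda/\lambda$.

\begin{Lemma}\label{GammaLemma}
The function $\gamma$ has the following properties:
\begin{enumerate}[(i)]
\item It is a decreasing bi-Lipschitz involution, smooth where $k\gamma(k)\ne0$, with $\gamma(1)=1$ and $\gamma'(1)=-1$.
\item For $k\ge0$ we have $\gamma(k)=-\theta k+e(k)$ with $\Lambda^{-1}\le e(k)\le\lambda^{-1}$.
\item If $k>0$ and $\gamma(k)\neq0$, then $\gamma'(k)<\gamma(k)/k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Ellipticity, symmetry in the eigenvalues and the implicit function theorem give (i). The values of $F$ at $\diag(\theta k,-k)$ and at $\diag(-\gamma(k),-k)$ differ by $1$, which gives (ii). For (iii) we differentiate the identity $F(\diag(-\gamma(k)/k,-1))=-1/k$.
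\end{proof}

Ellipticity implies
\begin{equation}\label{PucciBounds}
\cM^-(X-Y)\le F(X)-F(Y)\le\cM^+(X-Y).
\end{equation}
Hence the difference $\varphi$ of two bounded positive $C^2$ solutions of $F(D^2u)+u^p=0$ satisfies a uniformly elliptic equation
\begin{equation}\label{Linear}
a^{ij}\varphi_{ij}+b^i\varphi_i+c\varphi=0
\end{equation}
with bounded measurable coefficients. Moreover, Hopf's lemma shows that a solution of \eqref{problem} has $Du\neq0$ on $\partial\Omega$.

\begin{Proposition}\label{LinearFacts}
Let $G\subset\R^2$ be a bounded domain and let $\varphi\in C^2(G)$ solve a uniformly elliptic equation \eqref{Linear} with bounded measurable coefficients.
\begin{enumerate}[(i)]
\item If $\varphi\ge0$ and $\varphi$ has a zero, then $\varphi\equiv0$.
\item There is $\delta>0$, depending only on the ellipticity constants and on bounds for the coefficients and for the diameter of $G$, with this property: if $|G|<\delta$, $\varphi\in C(\overline G)$ and $\varphi=0$ on $\partial G$, then $\varphi\equiv0$.
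\item If $\varphi$ vanishes on a nonempty open set, then $\varphi\equiv0$.
\item If the coefficients are smooth and $\varphi\not\equiv0$, then the Taylor series of $\varphi$ at any $x_0\in G$ is nontrivial, and its term $h$ of lowest order solves $a^{ij}(x_0)h_{ij}=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (i) is the strong maximum principle \cite[Section 3.2]{GT}. For (ii) see \cite{BN}, for (iii) see \cite{BersN}, and for (iv) see \cite{HW}.
\end{proof}

The next statement comes from the method of moving planes, see \cite{DS}. For our classical solutions the proof in \cite{BN} applies without change, because it only uses \eqref{Linear}.

\begin{Proposition}\label{Planes}
Suppose that $\Omega$ is symmetric about $\{x_1=0\}$ and convex in the $x_1$-direction. Then every solution of \eqref{problem} is even in $x_1$, and $\partial_1u<0$ in $\Omega\cap\{x_1>0\}$.
\end{Proposition}

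We also need a version for rough coefficients of the fact that critical points of solutions have negative index.

\begin{Lemma}\label{DegreeLemma}
Let $G\Subset G_0\subset\R^2$ be open and let $P\in C^1(G_0)$ be a weak solution of
\begin{equation}\label{DivEq}
\Div(A\,DP)+\langle b,DP\rangle=0.
\end{equation}
Here $A$ and $b$ are measurable and locally bounded, and the matrix $A$, which need not be symmetric, is locally uniformly positive definite. Suppose that $DP\ne0$ on $\partial G$ and that $A$ is H\"older continuous near $\partial G$. Then $\deg(DP,G)\le0$.
\end{Lemma}

\begin{proof}
Choose a smooth open set $G'$ with $G\Subset G'\Subset G_0$, and let $A_j$, $b_j$ be mollifications of $A$, $b$. By \cite[Theorem 8.3]{GT} the equation with coefficients $A_j$, $b_j$ has a solution $P_j\in P+H^1_0(G')$. It is smooth in $G'$, and $|P_j|\le\sup_{G'}|P|$ by \cite[Theorem 8.1]{GT}. Testing with $P_j-P$ shows that $(P_j)$ is bounded in $H^1(G')$.

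The coefficients converge boundedly almost everywhere. So every weak limit of $(P_j)$ solves \eqref{DivEq}, and it equals $P$ by \cite[Theorem 8.1]{GT}. Near $\partial G$ the $P_j$ are bounded in $C^{1,\beta}$ for some $\beta>0$, by \cite[Theorem 8.32]{GT}. Thus $DP_j\to DP$ uniformly on $\partial G$, and $\deg(DP,G)=\deg(DP_j,G)$ for large $j$.

For such $j$ the function $P_j$ is not constant on any component of $G$. At a critical point $x_0\in G$ we apply Proposition \ref{LinearFacts} (iv) to $P_j-P_j(x_0)$. After a linear change of variables the leading term is a homogeneous harmonic polynomial of degree $d\ge2$. Hence $x_0$ is an isolated zero of $DP_j$ of index $1-d<0$.
\end{proof}

\section{Radial solutions}\label{SecRadial}

For Pucci's operators, the division of the exponents into three cases goes back to \cite{FQ}. We need it in the plane, for general $F$, and together with a monotonicity property of the critical solution. We therefore give a complete proof.

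A positive radial function $U(r)$ solves the equation if and only if
\begin{equation}\label{RadialODE}
U''=-U^p\gamma(k),\qquad k=-\frac{U'}{rU^p}.
\end{equation}
As long as $U'<0$ we set
\begin{equation}
q=\frac p{p+1},\qquad \sigma=-(p+1)\log U,\qquad w=\frac{p+1}2\,\frac{(U')^2}{U^{p+1}}.
\end{equation}
With a dot denoting $d/d\sigma$, equation \eqref{RadialODE} becomes
\begin{equation}\label{System}
\dot w=w+\gamma(k),\qquad \dot k=k\Big(q+\frac{\gamma(k)-k}{2w}\Big).
\end{equation}
Conversely, a solution of \eqref{System} with $w,k>0$ gives a solution of \eqref{RadialODE} through
\begin{equation}\label{Back}
U=e^{-\sigma/(p+1)},\qquad r^2=\frac{2w\,U^{1-p}}{(p+1)k^2}.
\end{equation}
We study \eqref{System} for all $q\in(\frac12,1]$.

After multiplication by $w$ the vector field \eqref{System} is smooth near $(w,k)=(0,1)$. It has a saddle there, with eigenvalues $\pm1$. The unstable manifold depends continuously on $q$ and is locally a smooth graph
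\begin{equation}\label{Slope}
k=K_q(w)=1+\tfrac q2w+O(w^2).
\end{equation}
We call its branch in $\{w>0\}$ the \emph{regular orbit}, and we put $\sigma=0$ at $w=0$.

By \eqref{Back} the regular orbit yields a radial solution $U$ with $U(0)=1$, which is a smooth function of $r^2$ near $r=0$. It is the only radial $C^2$ solution with $U(0)=1$, because $(w,k)\to(0,1)$ as $r\to0$ for any such solution. The solution with central value $m>0$ is
\begin{equation}
U_m(r)=m\,U\big(m^{(p-1)/2}r\big).
\end{equation}

Let $[0,R)$ be the maximal interval on which $U>0$. At a zero of $U'$ in $(0,R)$ we would have $U''=-U^p\gamma(0)<0$. There can be no first such zero, so $U'<0$ on $(0,R)$. Lemma \ref{GammaLemma} (ii) now gives
\begin{equation}\label{RadialLinear}
(r^\theta U')'=-e(k)\,r^\theta U^p .
\end{equation}
In particular $U(r)\to0$ as $r\to R$, whether $R$ is finite or not. By Proposition \ref{Planes}, the problem in the disc is solvable if and only if $R<\infty$.

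\begin{Lemma}\label{Crossing}
We have $R<\infty$ if and only if $(\theta-1)k<2(1-q)w$ at some point of the regular orbit. In particular, the set of all $p$ with $R<\infty$ is open.
\end{Lemma}

\begin{proof}
The inequality says that $h=rU'+(\theta-1)U$ is negative. If $R<\infty$, then $h(R)<0$ by \eqref{RadialLinear}. Conversely, let $h(r_0)<0$. If $\theta\le1$, then \eqref{RadialLinear} gives $U'\le-cr^{-\theta}$ for $r\ge r_0$ with some $c>0$, so $R<\infty$. If $\theta>1$, we use $h'=-e(k)rU^p<0$ and get $(r^{\theta-1}U)'\le h(r_0)r^{\theta-2}$ for $r\ge r_0$. Again $R<\infty$.
\end{proof}

We extend $K_q$ to the maximal interval $[0,w_q)$ on which it solves
\begin{equation}\label{GraphODE}
K_q'=\frac{K_q\,\big(2qw+\gamma(K_q)-K_q\big)}{2w\,\big(w+\gamma(K_q)\big)},\qquad w+\gamma(K_q)>0.
\end{equation}
Its graph is the initial arc of the regular orbit along which $\dot w>0$. We have $0<K_q(w)<\gamma(-w)$. So if $w_q<\infty$, this arc ends at the point $z_q=(w_q,\gamma(-w_q))$, where $\dot w=0$.

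\begin{Lemma}\label{Turning}
If $w_q<\infty$, then $(2q-1)\theta>1$, and $w\le w_q$ on the whole regular orbit. The set $\{q:w_q<\infty\}$ is open in $(\frac12,1]$.
\end{Lemma}

\begin{proof}
At $z_q$ we have
\begin{equation}\label{AtEnd}
\dot k=\frac{k^2}{2w}\Big(-(2q-1)\frac{\gamma(k)}k-1\Big).
\end{equation}

Assume first that $z_q$ is not an equilibrium. The orbit arrives at $z_q$ from the region $\{w+\gamma(k)>0\}$, and $\dot w=0$ at $z_q$. So $\dot k>0$ there, and the orbit enters $\{w+\gamma(k)<0\}$. By continuous dependence the same happens for nearby $q$.

Just after $z_q$ the orbit lies in the set $\{0<w<w_q,\ k>K_q(w)\}$. It cannot leave this set through its own initial arc or through $z_q$. Nor can it reach the half-line $\{w=w_q,\ k>\gamma(-w_q)\}$, since $\dot w<0$ there. Thus $w\le w_q$.

Assume now that $z_q$ is an equilibrium. Then the initial arc is the whole orbit. The system is smooth near $z_q$, because $k>0>\gamma(k)$ there. The determinant of its linearization is
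\begin{equation}
\frac k{2w}\big(-(2q-1)\gamma'(k)-1\big),
\end{equation}
which is positive by \eqref{AtEnd} and Lemma \ref{GammaLemma} (iii). An orbit converges to $z_q$ with $w$ monotone. Hence $z_q$ is not a source and its eigenvalues are not purely imaginary. So $z_q$ is a hyperbolic sink, and for nearby $q$ the regular orbit stays bounded.

In both cases the expression \eqref{AtEnd} is nonnegative. Since $-\gamma(k)/k<\theta$, we get $(2q-1)\theta>1$.
\end{proof}

\begin{Proposition}\label{Trichotomy}
We have $p_*>1$, and $p_*<\infty$ if and only if $\theta>1$. Furthermore:
\begin{enumerate}[(i)]
\item If $p<p_*$, then $R<\infty$.
\item If $p=p_*<\infty$, then $R=\infty$ and $w_q=\infty$, and there is $c>0$ such that
\begin{equation}\label{Fast}
\gamma(K_q(w))\le-cw\quad\text{for all large }w.
\end{equation}
\item If $p>p_*$, then $R=\infty$, and $w\le w_q<\infty$ along $U$.
\end{enumerate}
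\end{Proposition}

\begin{proof}
If $\theta\le1$, then $R<\infty$ for all $p$ by Lemma \ref{Crossing}. So let $\theta>1$.

If $w_q<\infty$, then $|U'|\le CU^{(p+1)/2}$ by Lemma \ref{Turning}, and therefore $R=\infty$. If $w_q=\infty$, then $\sigma\to\infty$ along the initial arc, since $\dot w\le w+\gamma(0)$. On this arc $\eta=k/w$ satisfies
\begin{equation}\label{Eta}
\theta\eta<1+\frac{e(k)}w,\qquad \frac{\dot\eta}\eta=q-1+\frac{(\theta-1)k-e(k)}{2w}.
\end{equation}

We claim that $w_1<\infty$. Otherwise, for $q=1$ and large $\sigma$, the quantity $\dot k/k\ge\frac12(1-\eta)$ has a positive lower bound by the first part of \eqref{Eta}. So $k\to\infty$, and eventually $\dot\eta\ge\frac{\theta-1}4\eta^2$. This contradicts the boundedness of $\eta$.

Next, let $q<q'$ and $w_{q'}=\infty$. The right hand side of \eqref{GraphODE} is strictly increasing in $q$. Together with \eqref{Slope} this gives $K_q<K_{q'}$ for $w>0$, and hence $w_q=\infty$.

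We claim that moreover $R<\infty$ for the parameter $q$. If not, Lemma \ref{Crossing} gives
\begin{equation}
(\theta-1)K_{q'}\ge(\theta-1)K_q\ge2(1-q)w.
\end{equation}
Along the orbit for $q'$ we then have $\dot\eta/\eta\ge q'-q-e(k)/(2w)$. So $\eta\to\infty$, which again contradicts \eqref{Eta}.

These facts and Lemma \ref{Turning} show that $\{q:w_q<\infty\}=(q_*,1]$ for some $q_*\in(\frac12,1)$. They also show that $R<\infty$ for $q<q_*$ and $R=\infty$ for $q_*<q<1$. Thus $q_*=p_*/(p_*+1)$. For $q=q_*$ we have $w_q=\infty$, and $R=\infty$ by the openness in Lemma \ref{Crossing}. The same lemma gives $(\theta-1)K_q\ge2(1-q)w$, and \eqref{Fast} follows from Lemma \ref{GammaLemma} (ii).
\end{proof}

\section{Comparison with radial solutions}\label{SecComparison}

Throughout this section $u$ is a solution of \eqref{problem}. At points with $Du\ne0$ we write
\begin{equation}
y=|Du|,\qquad\nu=-Du/y,
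\end{equation}
and $\tau$ is obtained by rotating $\nu$ through a right angle. The subscripts $\nu$, $\tau$ denote the components of gradients and matrices in this frame. Note that
\begin{equation}\label{Frame}
Dy=-D^2u\,\nu,\qquad \Div\nu=-u_{\tau\tau}/y.
\end{equation}

The following lemma allows us to avoid third derivatives of $u$.

\begin{Lemma}\label{Structure}
On an open set where $Du\neq0$, let $H=H_1\,\nu\otimes\nu+H_2\,\tau\otimes\tau$ be continuous with $F(H)=-u^p$. Put $E=D^2u-H$. Then
\begin{equation}\label{Indefinite}
\det E\le-\tfrac\lambda\Lambda|E|^2,\qquad |E\xi|\ge\tfrac\lambda\Lambda|E|\,|\xi|\quad\text{for all }\xi\in\R^2.
\end{equation}
Moreover, there is a measurable matrix field $A$ with $|A|\le\frac\Lambda\lambda$ and $\langle A\xi,\xi\rangle\ge\frac\lambda\Lambda|\xi|^2$ such that
\begin{equation}\label{Conservation}
\Div\Big(\frac{AE\nu}y\Big)=\Div\Big(\frac{H_2}y\,\nu\Big)
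\end{equation}
in the sense of distributions. Where $E\ne0$, the matrix $A$ is a smooth function of $(E,\nu)$.
\end{Lemma}

\begin{proof}
By \eqref{PucciBounds} we have $\cM^-(E)\le0\le\cM^+(E)$. So the eigenvalues of $E$ satisfy $e_1\le0\le e_2$, $\lambda e_2\le\Lambda|e_1|$ and $\lambda|e_1|\le\Lambda e_2$. This proves \eqref{Indefinite}.

Identify $\R^2$ with $\mathbb C$. Where $E\neq0$, let $A$ be multiplication by the complex number which takes $E\nu$ to $-(\cof E)\nu$. Its modulus is at most $\Lambda/\lambda$, and its real part is $-\det E/|E\nu|^2\ge\lambda/\Lambda$. Where $E=0$ we put $A=I$.

Locally we have $\nu=(\cos\phi,\sin\phi)$ and $\tau=(-\sin\phi,\cos\phi)$ with $\phi\in C^1$. Differentiating $Du=-y\nu$ gives $D\phi=-D^2u\,\tau/y$. Therefore the divergence free field $(\partial_2\phi,-\partial_1\phi)$ equals
\begin{equation}
\phi_\tau\nu-\phi_\nu\tau=-\frac{(\cof D^2u)\nu}y=\frac{AE\nu}y-\frac{H_2}y\,\nu .
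\end{equation}
This is \eqref{Conservation}.
\end{proof}

For the rest of this section let $p=p_*<\infty$, and write $K=K_q$. By Proposition \ref{Trichotomy} (ii), $K$ is defined on $[0,\infty)$ and $w+\gamma(K(w))>0$. We define functions on $\Omega$ by
\begin{equation}\label{DefP}
w=\frac{p+1}2\,\frac{|Du|^2}{u^{p+1}},\qquad k=K(w),\qquad P=(p+1)\log u+\int_0^w\frac{ds}{s+\gamma(K(s))}.
\end{equation}
If $u$ is replaced by $U_m(|x|)$, then $P$ is the constant $(p+1)\log m$. So $P(x)$ measures the height of the radial solution which agrees with $u$ to first order at $x$. The Hessian of that solution at $x$ is
\begin{equation}\label{DefH}
\begin{split}
H&=-u^p\big(\gamma(k)\,\nu\otimes\nu+k\,\tau\otimes\tau\big)\\
&=-u^pk\,I-\frac{p+1}2\,\frac{\gamma(k)-k}w\,\frac{Du\otimes Du}u .
\end{split}
\end{equation}

The quotient $(\gamma(K(w))-K(w))/w$ is smooth at $w=0$. Hence $H$ is a locally Lipschitz function of $(u,Du)$, smooth near $Du=0$, and $H=-u^pI$ at the critical points of $u$. Consequently $E=D^2u-H$ is locally H\"older continuous in all of $\Omega$. Since $F(H)=-u^p$ everywhere, \eqref{Indefinite} holds at the critical points as well.

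\begin{Lemma}\label{PLemma}
The function $P$ belongs to $C^1(\Omega)$, and
\begin{equation}\label{GradP}
DP=a\,E\,Du,\qquad a=\frac{p+1}{(w+\gamma(k))\,u^{p+1}}>0.
\end{equation}
On $\{Du\ne0\}$ it is a weak solution of
\begin{equation}\label{PEq}
\Div\Big(\frac A{ay^2}\,DP\Big)+\langle b,DP\rangle=0,
\end{equation}
where $A$ is as in Lemma \ref{Structure} and $b$ is measurable and locally bounded.
\end{Lemma}

\begin{proof}
We have $Dw=(p+1)u^{-p-1}(D^2u-wu^pI)Du$. Thus
\begin{equation}
DP=a\,\big(D^2u+\gamma(k)u^pI\big)Du,
\end{equation}
which is \eqref{GradP}.

Where $Du\ne0$, put $\kappa=ku^p/y=-H_2/y$. From \eqref{Frame} and $(p+1)y/u=2wu^p/y$ we obtain
\begin{equation}
\begin{gathered}
y_\nu=\gamma(k)u^p-E_{\nu\nu},\qquad \Div\nu=\kappa-\frac{E_{\tau\tau}}y,\\
w_\nu=\frac{2w}y\big((w+\gamma(k))u^p-E_{\nu\nu}\big).
\end{gathered}
\end{equation}
Using \eqref{GraphODE} we compute
\begin{equation}
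\begin{split}
\frac{\kappa_\nu}\kappa&=\frac{K'}k\,w_\nu-\frac{2qwu^p}y-\frac{y_\nu}y\\
&=\frac{u^p}y\big(2qw+\gamma(k)-k-2qw-\gamma(k)\big)+\Big(1-\frac{2wK'}k\Big)\frac{E_{\nu\nu}}y\\
&=-\kappa+\Big(1-\frac{2wK'}k\Big)\frac{E_{\nu\nu}}y .
\end{split}
\end{equation}
Since $DP=-ayE\nu$, identity \eqref{Conservation} takes the form
\begin{equation}
\Div\Big(\frac A{ay^2}\,DP\Big)=\Div(\kappa\nu)=\frac\kappa y\Big[\Big(1-\frac{2wK'}k\Big)E_{\nu\nu}-E_{\tau\tau}\Big].
\end{equation}
By \eqref{Indefinite} and \eqref{GradP}, the right hand side is locally bounded by a multiple of $|DP|$. So it can be written as $-\langle b,DP\rangle$ with $b$ as claimed.
\end{proof}

\section{Nonexistence for the critical exponent}\label{SecCritical}

Let $p=p_*<\infty$ and let $u$ solve \eqref{problem}. For the moment $\Omega$ may have any topology. We compute the degree of $DP$ in two ways, starting from the boundary.

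\begin{Lemma}\label{Boundary}
For small $\epsilon>0$ the fields $Du$ and $DP$ have no zeros in $\{0<u\le\epsilon\}$, and with $\Omega_\epsilon=\{u>\epsilon\}$ we have
\begin{equation}
\deg(DP,\Omega_\epsilon)=\deg(Du,\Omega_\epsilon)=\chi(\Omega).
\end{equation}
\end{Lemma}

\begin{proof}
Near $\partial\Omega$ the function $y$ has a positive lower bound, so $w\to\infty$ at $\partial\Omega$. By \eqref{Fast} and the boundedness of $D^2u$,
\begin{equation}
E_{\nu\nu}=u_{\nu\nu}+\gamma(k)u^p\le C-c\,\frac{p+1}2\,\frac{y^2}u<0
\end{equation}
close to $\partial\Omega$. There we get $\langle DP,\nu\rangle=-ayE_{\nu\nu}>0$.

For small $\epsilon$ the set $\Omega_\epsilon$ is diffeomorphic to $\Omega$ and has outer normal $\nu$. Both $DP$ and $-Du$ point outwards on $\partial\Omega_\epsilon$, so both have degree $\chi(\Omega)$ by the Poincar\'e--Hopf theorem. In the plane, $Du$ and $-Du$ have the same degree.
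\end{proof}

By \eqref{Indefinite} and \eqref{GradP}, the zero set of $DP$ is the union of
\begin{equation}
Z=\{Du=0\}\quad\text{and}\quad N=\{E=0\}.
\end{equation}
Both are compact subsets of $\Omega_\epsilon$. Their common points have to be examined separately.

\begin{Lemma}\label{Umbilic}
Every $x_0\in Z\cap N$ is an isolated point of $Z\cup N$. The index of $Du$ at $x_0$ is $1$, and the index of $DP$ is at most $-2$.
\end{Lemma}

\begin{proof}
Let $x_0=0$ and $m=u(0)$. Then $D^2u(0)=-m^pI$, which gives the index of $Du$. As $F$ is smooth near $-m^pI$, Schauder theory shows that $u$ is smooth near $0$.

Put $V(x)=U_m(|x|)$ and $\varphi=u-V$. Since $R=\infty$, the function $\varphi$ is defined on $\overline\Omega$ and is negative on $\partial\Omega$. It solves an equation \eqref{Linear}. By Proposition \ref{LinearFacts} (iii) it does not vanish identically near $0$.

Near $0$ the coefficients of this equation can be taken smooth, and $a^{ij}(0)$ is a multiple of $\delta^{ij}$ by the rotation invariance of $F$. Furthermore $\varphi$, $D\varphi$ and $D^2\varphi$ vanish at $0$. By Proposition \ref{LinearFacts} (iv), the Taylor series of $\varphi$ starts with a nonzero homogeneous harmonic polynomial $h$ of degree $d\ge3$.

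Now $H=H(u,Du)$ is smooth in its arguments near $(m,0)$, and $D^2V=H(V,DV)$. Therefore
\begin{equation}
E=D^2\varphi+O(|\varphi|+|D\varphi|)=D^2h+O(|x|^{d-1}).
\end{equation}
With $Du=-m^px+O(|x|^2)$ and Euler's relation we obtain
\begin{equation}
E\,Du=-m^p(d-1)\,Dh+O(|x|^d).
\end{equation}
Here $|Dh|$ is a positive multiple of $|x|^{d-1}$. So $0$ is an isolated zero of $DP$, and its index is $1-d\le-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
By Lemma \ref{Umbilic}, the sets $Z\setminus N$, $N\setminus Z$ and $Z\cap N$ are compact, and the last one is finite. Choose open neighbourhoods $G_1$, $G_2$, $G_3$ of these sets whose closures are pairwise disjoint and lie in $\Omega_\epsilon$. We claim that
\begin{equation}\label{Three}
\deg(DP,G_i)\le-\deg(Du,G_i),\qquad i=1,2,3.
\end{equation}

On $\overline G_1$ we have $\det(aE)<0$. Approximate $aE$ uniformly by a smooth matrix field $B$, and $Du$ by a smooth vector field $X$ with nondegenerate zeros. The fields $X$ and $BX$ have the same zeros, and at each of them $\det D(BX)=\det B\,\det DX$. So \eqref{Three} holds with equality for $i=1$.

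On $\overline G_2$ the field $Du$ has no zeros, so its degree is $0$. Near $\partial G_2$ we have $E\ne0$, so the leading coefficient of \eqref{PEq} is H\"older continuous there. Lemma \ref{DegreeLemma} gives $\deg(DP,G_2)\le0$.

For $i=3$ the claim follows from Lemma \ref{Umbilic}.

Adding the three inequalities and applying Lemma \ref{Boundary}, we find
\begin{equation}
\chi(\Omega)\le-\chi(\Omega).
\end{equation}
A simply connected domain has $\chi(\Omega)=1$, so it carries no solution.
\end{proof}

\section{Supercritical exponents}\label{SecSuper}

For $p>p_*$ the radial solutions no longer attain all pairs $(u,Du)$, and $P$ is not available. We compare $u$ with a single, suitably chosen radial solution instead.

For $0<t\le m$ let $r_m(t)$ be the radius at which $U_m=t$, and put $Y_m(t)=|U_m'(r_m(t))|$. The function $Y_m(t)$ is continuous in $(m,t)$ and vanishes only for $t=m$. By Proposition \ref{Trichotomy} (iii) there is a constant $C_0$, independent of $m$, with
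\begin{equation}\label{Slow}
Y_m(t)\le C_0\,t^{(p+1)/2}.
\end{equation}

\begin{Lemma}\label{Strict}
Let $p>p_*$ and let $u$ solve \eqref{problem}. Suppose that $|Du|\ge Y_m(u)$ on the set $\{x\in\Omega:u(x)<m\}$. Then the inequality is strict there.
\end{Lemma}

\begin{proof}
On this set $Du\ne0$. Write $r=r_m(u)$, $Y=Y_m(u)$, $Y'=Y_m'(u)$ and $g=y-Y\ge0$. We apply Lemma \ref{Structure} with $H_1=U_m''(r)=YY'$ and $H_2=-Y/r$. By \eqref{Frame},
\begin{equation}\label{Dg}
Dg=-E\nu+Y'g\,\nu,\qquad r_\nu=\frac yY,\qquad\Div\nu=\frac Y{yr}-\frac{E_{\tau\tau}}y .
\end{equation}
Since $-H_2/y=1/r-g/(yr)$, identity \eqref{Conservation} turns into
\begin{equation}
\Div\Big(\frac{A(Dg-Y'g\,\nu)}y+\frac g{yr}\,\nu\Big)=\Div\frac\nu r=-\frac{E_{\tau\tau}}{yr}-\frac{(y+Y)\,g}{yYr^2}.
\end{equation}
By \eqref{Indefinite} and \eqref{Dg}, the right hand side is locally bounded by a multiple of $|Dg|+g$. Thus $g$ solves a linear elliptic equation in divergence form with locally bounded coefficients.

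If $g$ has a zero, the Harnack inequality \cite[Theorem 8.20]{GT} shows that $g\equiv0$ on a component $G$ of $\{x\in\Omega:u(x)<m\}$. The minimum of $u$ over $\overline G$ is not attained in $G$, where $Du\ne0$. Nor is it attained on $\partial G\cap\Omega$, where $u=m$. So $\overline G$ meets $\partial\Omega$. At such a point \eqref{Slow} forces $Du=0$, contrary to Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SecondTheorem} (i)]
Consider the set of all pairs $(x,m)$ with $x\in\Omega$ and
\begin{equation}
u(x)\le m\le\max u,\qquad |Du(x)|\le Y_m(u(x)).
\end{equation}
It is nonempty, as a maximum point of $u$ shows. It is compact by \eqref{Slow} and Hopf's lemma. Choose $(x_0,m)$ in this set with $m$ minimal.

If $u(x)<m$, then $|Du(x)|>Y_{m'}(u(x))$ for $u(x)\le m'<m$, and hence $|Du(x)|\ge Y_m(u(x))$. By Lemma \ref{Strict} this inequality is strict. We conclude that $u(x_0)=m$ and $Du(x_0)=0$.

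Suppose that $x_0$ is a strict local maximum. In a punctured disc around $x_0$ the function $\rho=r_m(u)$ is positive and satisfies $|D\rho|>1$, and $\rho\to0$ at $x_0$. For $x$ close to $x_0$, the curve of steepest descent of $\rho$ starting at $x$ has length at most $\rho(x)$. It therefore stays in the disc and ends at $x_0$. Hence $|x-x_0|\le\rho(x)$, that is,
\begin{equation}
u(x)\le U_m(|x-x_0|).
\end{equation}
Equality holds at $x_0$, so by Proposition \ref{LinearFacts} (i) it holds near $x_0$. This contradicts $|D\rho|>1$.
\end{proof}

\section{Doubly symmetric domains}\label{SecSym}

In a doubly symmetric domain the preceding results exclude solutions for all $p\geq p_*$. We complement this with a uniqueness statement. For the Laplacian it is due to Dancer \cite{Dancer}, with a proof by the maximum principle in \cite{DGP}. We use their observation that nodal domains have to meet both axes. In place of the linearized equation we use the sliding method of \cite{BN}.

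\begin{proof}[Proof of Theorem \ref{SecondTheorem} (ii)]
A doubly symmetric domain is star-shaped about the origin, and hence simply connected. By Proposition \ref{Planes}, the origin is the only critical point of any solution, and it is a strict maximum. Theorem \ref{MainTheorem} and Theorem \ref{SecondTheorem} (i) therefore rule out $p\ge p_*$.

Now let $u$, $\tilde u$ be solutions with $u(0)\le\tilde u(0)$. Choose $\mu\ge1$ such that
\begin{equation}
v(x)=\mu^{-2/(p-1)}\,\tilde u(x/\mu)
\end{equation}
satisfies $v(0)=u(0)$. Then $v$ is a solution in $\mu\Omega\supset\Omega$. The difference $\varphi=v-u$ is even in both variables, vanishes at $0$, and is nonnegative on $\partial\Omega$.

We claim that a component $G$ of $\{x\in\Omega:\varphi(x)\ne0\}$ with $\varphi=0$ on $\partial G$ meets both axes. Otherwise we may assume $G\subset\{x_1>0\}$. Extend $u$ and $v$ by zero. Let $f$ be the one of them which is larger in $G$, and let $g$ be the other. Put $f_s(x)=f(x_1+s,x_2)$. On $\overline G$ this is nonincreasing in $s\ge0$, and strictly decreasing as long as it is positive. Let $s_0>0$ be the least $s$ for which $f_s\le g$ in $G$.

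If $f_{s_0}=g$ at a point of $G$, then $f_{s_0}\equiv g$ in $G$ by Proposition \ref{LinearFacts} (i). At a point of $\partial G\cap\Omega$ we would get $f_{s_0}=f>0$, which is impossible. So $f_{s_0}<g$ in $G$. For $s$ slightly less than $s_0$, the set $\{x\in G:f_s>g\}$ is then nonempty and has arbitrarily small measure. Both functions are positive solutions in this set and agree on its boundary. This contradicts Proposition \ref{LinearFacts} (ii) and proves the claim.

By symmetry, every component as in the claim contains a Jordan curve surrounding the origin. Suppose that $\varphi$ is negative somewhere. Then a component $G_1$ of $\{\varphi<0\}$ contains such a curve $\Gamma_1$. Since $\varphi(0)=0$, Proposition \ref{LinearFacts} (i) shows that $\varphi$ takes the opposite sign inside $\Gamma_1$. This gives a component $G_2$ inside $\Gamma_1$, which contains a further such curve $\Gamma_2$. Repeating the argument, we obtain infinitely many disjoint components with $\varphi=0$ on their boundaries. Their measures tend to zero, contrary to Proposition \ref{LinearFacts} (ii).

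Hence $\varphi\ge0$, and so $\varphi\equiv0$. Then $v$ vanishes on $\partial\Omega$, which gives $\mu=1$ and $u=\tilde u$.
\end{proof}

We have not been able to decide whether Theorem \ref{MainTheorem} extends to all $p>p_*$, even for convex domains. By Theorem \ref{SecondTheorem} (i), in the convex case it would suffice to show that every solution has only one critical point. The corresponding question in dimensions $n\ge3$ also remains open, since Lemma \ref{Structure} and the index count are specific to the plane.

\begin{thebibliography}{99}

\bibitem{ABM} V. Agostiniani, S. Borghini, L. Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, J. Eur. Math. Soc. 27 (2025).

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

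\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BersN} L. Bers, L. Nirenberg, \emph{On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications}, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954), Cremonese, Rome, 1955, 111--140.

\bibitem{BGLP} I. Birindelli, G. Galise, F. Leoni, F. Pacella, \emph{Concentration and energy invariance for a class of fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 158.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

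\bibitem{CL} A. Cutr\`i, F. Leoni, \emph{On the Liouville property for fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 219--245.

\bibitem{DS} F. Da Lio, B. Sirakov, \emph{Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations}, J. Eur. Math. Soc. 9 (2007), 317--330.

\bibitem{DGP} L. Damascelli, M. Grossi, F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.

\bibitem{Dancer} E. N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988), 120--156.

\bibitem{DancerNote} E. N. Dancer, \emph{A note on an equation with critical exponent}, Bull. London Math. Soc. 20 (1988), 600--602.

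\bibitem{Ding} W.-Y. Ding, \emph{Positive solutions of $\Delta u+u^{(n+2)/(n-2)}=0$ on contractible domains}, J. Partial Differential Equations 2 (1989), 83--88.

\bibitem{FQ} P. Felmer, A. Quaas, \emph{On critical exponents for the Pucci's extremal operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 843--865.

\bibitem{GLP} G. Galise, F. Leoni, F. Pacella, \emph{Existence results for fully nonlinear equations in radial domains}, Comm. Partial Differential Equations 42 (2017), 757--779.

\bibitem{GM} J. A. G\'alvez, P. Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. 116 (2020), 459--480.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

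\bibitem{Mira} P. Mira, \emph{Overdetermined elliptic problems in topological disks}, J. Differential Equations 264 (2018), 6994--7005.

\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MP} R. Molle, D. Passaseo, \emph{Nonexistence of solutions for elliptic equations with supercritical nonlinearity in nearly nontrivial domains}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020), 121--130.

\bibitem{Poh} S. I. Pohozaev, \emph{On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Dokl. Akad. Nauk SSSR 165 (1965), 36--39.

\bibitem{QS} A. Quaas, B. Sirakov, \emph{Existence results for nonproper elliptic equations involving the Pucci operator}, Comm. Partial Differential Equations 31 (2006), 987--1003.

\end{thebibliography}

\end{document}
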